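\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\Sort}{\mathit{Sort}_{M,B}(N)}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Straysort: Deterministic Sorting with Constant Factor~1 for the Parallel Disk Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe Straysort, a deterministic sorting algorithm for the uniprocessor parallel disk model. With $D$ disks, an internal memory of $m\ge D$ blocks and an input of $n$ blocks, it executes $(2+o(1))(n/D)\log_m n$ parallel I/Os as $m$ and $\log_m n$ tend to infinity, for every block size and every $D\le m$. The leading term is that of the known lower bound. The best earlier deterministic bound, that of Hagerup's Guidesort, is larger by a factor between 3 and~9. If $D=o(m)$, every pass runs at essentially full speed even when the number of passes is constant.
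\end{abstract}

\section{Introduction}

Much of the work done on data too large for internal memory consists of sorting, and a machine with $D$ disks should ideally sort $D$ times as fast as a machine with one. It has long been known how to come within a constant factor of this ideal. We show that the factor can be brought down to~1, without randomization and even if a single parallel access can fill the whole internal memory.

\subsection{Model and Problem Statement}

We use the parallel disk model (PDM) of Vitter and Shriver~\cite{VS} with the conventions of Hagerup~\cite{Hag}. There are $D$ unbounded disks and an internal memory of $M$ cells, all divided into \emph{frames} that hold one \emph{block} of $B$ cells each. The number $m=M/B$ is an integer with $m\ge2$ and $D\le m$. A cell holds an item or an integer of $O(\log N)$ bits. One \emph{I/O} either reads or writes up to $D$ blocks, at most one per disk. Internal computation is free, but must fit in the internal memory.

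A \emph{file} is a sequence stored in the striped format, i.e., with its blocks dealt out to the disks in turn. The task is to transform a file of $N>M$ items into a sorted file. We put
\[
n=\ceil{N/B}\qquad\text{and}\qquad L=\ceil{\log_2 m}.
\]
As usual, keys are taken to be distinct, and the last block is padded with large dummy items, so that all $n$ blocks are full.

\subsection{The Challenge}

With one disk, multiway mergesort uses $\Sort=2n\ceil{\log_m n}$ I/Os. For algorithms that move items as indivisible units, at least $\Sort/(D(1+F))$ I/Os are needed with $D$ disks, where
\[
F=O\left(\frac1{\ln m}+\frac1{\log_m n}+\frac{\log_m n}{B}\right);
\]
see \cite{AV,HSV} and \cite[Section~1.2]{Hag}. (For some parameter values, coding of integer keys can beat the classical sorting bound~\cite{LLL}. Our algorithm only copies, moves and compares items.)

Following~\cite{Hag}, say that an algorithm has \emph{constant factor} $C$ if it uses $(C/D)\Sort$ I/Os up to lower-order terms. To reach $C=1$, a pass over the data must read and write nearly every block just once, keep nearly all disks busy, and have a fan-in of $m^{1-o(1)}$. Three things stand in the way. The blocks needed next may lie on the same disk. If $B$ is small, there is no room to record how each run is spread over the disks. And if $D$ is close to $m$, there is no room for a prefetch buffer.

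\subsection{The New Result}

Straysort has constant factor~1 throughout the range of parameters. It sorts deterministically with
\[
\frac{\Sort}{D}\left(1+O\left(\frac1{\log_m n}+\frac{\ln\ln m}{\ln m}\right)\right)
\]
I/Os and polynomial internal computation. If $m$, $\log_m n$ and $B/\log_m n$ tend to infinity, the complexity of sorting indivisible items in the PDM is therefore $(1+o(1))\Sort/D$ for all $D\le m$.

We also prove a sharper bound that is meaningful when $\log_m n$ is small. For a fan-in $\rho=m/(\ln m)^{O(1)}$, it is
\[
\frac{2n}{D}\Bigl(\bigl(1+O(1/\ln m)\bigr)\ceil{\log_\rho n}+O\bigl((D/m)^{1/5}\bigr)\Bigr).
\]
For example, if $D=o(m)$ and $n\le m^{2-\epsilon}$ for a fixed $\epsilon>0$, then $(4+o(1))n/D$ I/Os suffice. This version begins with an exhaustive search in internal memory, which is independent of the input and costs no I/Os. Both bounds are stated formally in Theorem~\ref{thm:main}.

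\subsection{Previous Work}

Deterministic algorithms with some constant factor were given by Nodine and Vitter~\cite{NV93,NV95} and by Aggarwal and Plaxton~\cite{AP}. The smallest constant factor that we know of is that of Guidesort~\cite{Hag}. It is 3 if $m\ge5D/2$ and $B\ge8D$, and it rises to at most 9 otherwise. Guidesort copies every block to a suitable disk before each merge. We use it as a subroutine, mostly on a small fraction of the data.

The randomized algorithms of Barve, Grove and Vitter~\cite{BGV}, Vitter and Hutchinson~\cite{VH} and Hutchinson, Sanders and Vitter~\cite{HSV} have expected constant factors near~1 when $D$ is small enough relative to $m$. To our knowledge, a factor of~1 was not known for $D=m$ even with randomization.

Several of our ingredients are borrowed. Ordering blocks by their smallest items is done in~\cite{HSV,Hag}. Giving each run its own cyclic order of the disks is the randomized cycling of~\cite{VH}, which we derandomize. Merging only approximately is the starting point of Greed Sort~\cite{NV95}, and joining disks into groups is the partial striping of~\cite{VS}. Expanders were used for deterministic dictionaries in the PDM by Berger et al.~\cite{Ber}, and the view of extractors as samplers is due to Zuckerman~\cite{Zuc}. What we add is a way to read the blocks that a fixed placement serves badly at almost no cost, and a merge that produces several runs instead of one.

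\section{Straysort}

Straysort forms sorted runs in internal memory and then reduces their number in a sequence of passes. Only the last pass is a merge in the ordinary sense.

\subsection{The Main Idea}

Consider $r$ runs. The \emph{leader} of a block is its smallest item, and the \emph{canonical order} lists the blocks by increasing leaders. Cut the canonical order into \emph{batches} of $\tau D$ blocks. We would like to read each batch with $\tau$ I/Os.

We decide where the blocks of a run go before seeing any data. An adversary can then overload a disk within a batch. However, a batch is determined by one interval in each run, which leaves the adversary few choices. For a suitable placement, only a small fraction of any batch exceeds the quota of $\tau$ blocks per disk. We call these blocks \emph{strays}, together with the few blocks that reach into the key range of a later batch.

Since strays are rare, we can afford to sort them with a large constant factor. We cannot afford to fetch them in a pass of their own, because they may be concentrated on a few disks. But every disk holds about the same number of blocks in total. A disk that is overloaded in some batches is therefore idle in others, and its idle moments suffice to read its strays.

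If $D$ is close to $m$, a batch does not fit in internal memory. We then read it as $p$ memory loads, sort each load by itself, and append the $i$th load to the $i$th of $p$ output runs. This \emph{thins} $r$ runs to $p+1$ runs, as follows:
\begin{enumerate}
\item Compute the canonical order and cut it into batches.
\item Identify the strays and assign them to idle moments of their disks.
\item Read the batches, append their sorted loads to the output runs, and set the strays aside.
\item Sort the strays into one further run.
\end{enumerate}
Only the ratio $r/(p+1)$ matters for progress, and it can be made $m/L^{O(1)}$.

\subsection{A Special Case: Large Blocks}

Until Section~\ref{sec:general} we assume that $m$ exceeds a suitable constant and that
\begin{equation}\label{eq:special}
B\ge L^4\qquad\text{and}\qquad D\le m-m/L.
\end{equation}
Let $\lambda=\floor{(m-m/L)/D}$, so that $\lambda\ge1$ and $m/3\le\lambda D\le m-m/L$. We set aside a \emph{reserve} of $\floor{m/L}$ frames, which contain $\Omega(mL^3)$ cells. It holds the description of the placement and a constant number of \emph{small buffers} of $\Theta(m/L)$ frames each. Reading or writing a file of $y$ blocks through a small buffer takes $O(Ly/D+1)$ I/Os.

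The fact that we need from~\cite[Section~2]{Hag} is that Guidesort sorts deterministically with $O(\Sort/D)$ I/Os. Running it with $\floor{m/2}$ frames and $\min\{D,\floor{m/2}\}$ disks, we can sort any file of $y\le m^{O(1)}$ blocks with $O(y/D+1)$ I/Os. The first lemma extends this to long files with some structure.

\begin{lemma}\label{lem:tool}
Suppose that a file of $y$ blocks consists of records of $O(1)$ cells, that each record carries one of $K\le m^{O(1)}$ labels, and that records with the same label occur in sorted order. Then the file can be sorted with $O(y/D+1)$ I/Os and $\floor{m/2}$ frames.
\end{lemma}

\begin{proof}
If $y\le KD$, use Guidesort. Otherwise let $t$ be the number of records in $KD$ blocks. We use one auxiliary file per label and keep the current positions in these files on disk, at a cost of $O(1)$ I/Os per access.

Cut the input into chunks of $t$ records. Sort each chunk with Guidesort, first by label and then by key, and append its pieces to the auxiliary files. This takes $O(K)$ I/Os per chunk, and every auxiliary file ends up sorted.

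Now proceed in rounds. Inspect the $t$th unconsumed record of every auxiliary file that has one, and let $z$ be the smallest of these ($z=\infty$ if there is none). Consume all records $\le z$, sort them with Guidesort, and append them to the output. A round consumes at most $Kt$ records and, unless it is the last, at least $t$. If it consumes $y'$ blocks, it takes $O(y'/D+K)$ I/Os. The total is $O(y/D+K)=O(y/D)$.
\end{proof}

A \emph{layout} is a permutation $\pi$ of $\{0,\ldots,D-1\}$. A run is stored with layout $\pi$ if, for $t=0,1,\ldots$, its block number $t$ is on disk $\pi(t\bmod D)$, in frame $\floor{t/D}$ of an area allotted to the run. Any $D$ consecutive blocks of such a run can be transferred in one I/O. All blocks of all runs will be full.

A family $\pi_0,\ldots,\pi_{r-1}$ of layouts is \emph{$(Q,\Delta)$-balanced} if, for all intervals $I_0,\ldots,I_{r-1}$ of nonnegative integers of total size at most $Q$ (empty intervals allowed) and for every set $A$ of disks,
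\begin{equation}\label{eq:bal}
\sum_{i=0}^{r-1}\bigl|\{t\in I_i:\pi_i(t\bmod D)\in A\}\bigr|\le\frac{Q|A|}{D}+\Delta.
\end{equation}

A \emph{group} consists of $R\le r\le m^{O(1)}$ runs, the $i$th of which is stored with layout $\pi_i$, and a file with one \emph{descriptor} per block. A descriptor gives the run and the address of the block and copies of its smallest and largest items. The descriptors of each run occur in order, but those of different runs may be interleaved.

Given a group of $x$ blocks and an integer $\tau\ge1$, cut the canonical order into $b=\ceil{x/(\tau D)}$ batches, numbered from~0, of $\tau D$ blocks each (the last may be smaller). Let $z_j$ be the first leader of batch $j$, and let $z_j=\infty$ for $j\ge b$. The next lemma describes \textbf{Steps 1 and~2}.

\begin{lemma}\label{lem:plan}
Suppose that the layouts of the group are $(\tau D,\Delta)$-balanced, and let $h\ge0$ be an integer. With $O(x/(DB)+1)$ I/Os we can compute the $z_j$, classify every block as regular or stray, and compute a schedule that reads every block once. The schedule consists of $R+h\tau$ preliminary input operations followed by $\tau$ input operations for each batch, and it has the following properties.
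\begin{itemize}
\item[(a)] A regular block of batch $j$ is read by one of the operations for batch $j$, and its items lie in $[z_j,z_{j+1})$.
\item[(b)] Every batch contains at most $R+\Delta$ strays.
\item[(c)] The strays on each disk are read in canonical order. For $j=0,\ldots,b$, the strays of all batches numbered below $j+h$ are read by the first $R+(h+j)\tau$ operations.
\end{itemize}
\end{lemma}

\begin{proof}
A block of batch $j$ \emph{overhangs} if it contains an item $\ge z_{j+1}$. For each batch and each disk, the first $\tau$ non-overhanging blocks of the batch on that disk (all of them, if there are fewer) are regular. They are assigned, in order, to the operations for the batch. All other blocks are strays. On each disk the strays, in canonical order, take the earliest operations in which the disk is still unused. Property (a) is immediate.

A batch meets each run in an interval of blocks, of which only the last can overhang. Let $A$ be the set of disks that hold more than $\tau$ blocks of the batch. By~\eqref{eq:bal}, these disks hold at most $\tau|A|+\Delta$ of its blocks, so at most $\Delta$ non-overhanging blocks are strays. This proves~(b).

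For (c), fix a disk. The batches numbered below $j+h$ consist of a prefix of each run and have at most $(j+h)\tau D$ blocks. A prefix of $t$ blocks has at most $\ceil{t/D}$ of them on the disk. Hence the disk holds at most $R+(h+j)\tau$ blocks of these batches. Every regular block read by the first $R+(h+j)\tau$ operations belongs to a batch numbered below $j$ and is thus among the blocks just counted. The remaining operations therefore suffice for the strays in question, which precede all other strays on the disk. The case $j=b$ shows that every stray is scheduled.

The computation uses only the descriptors, which fill $O(x/B+1)$ blocks, and it applies Lemma~\ref{lem:tool} three times. First sort by leader, with the runs as labels. One scan numbers the batches and extracts the $z_j$, and another marks the overhanging blocks. Next sort by disk and then by leader, with the disks as labels. One scan separates the regular blocks from the strays and schedules the former, and a simultaneous scan of the two resulting files schedules the strays. Finally sort all descriptors by operation and then by disk, with the pairs (disk, class) as labels.
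\end{proof}

While a schedule is executed, it is read through a small buffer. After each input operation, the items of the strays just read are appended to a \emph{stray file}, each labeled with the run and the disk from which it came. By (c), items with the same label arrive in sorted order. There are at most $rD$ labels, so Lemma~\ref{lem:tool} applies to the stray file at all times. We can now carry out \textbf{Steps 3 and~4}.

\begin{lemma}\label{lem:thin}
Let $p\ge L$, $\tau=p\lambda$ and $Q=\tau D$. Consider a group of $R$ runs and $x$ blocks whose layouts are $(Q,\Delta)$-balanced, where $R+\Delta=O(Q/L^2)$. With
\[
(2+O(1/L))(x/D+\tau)+O(R)
\]
I/Os its items can be rearranged into $p+1$ runs, some possibly empty, with prescribed layouts and with descriptors.
\end{lemma}

\begin{proof}
Execute the schedule of Lemma~\ref{lem:plan} with $h=0$, using $\lambda D$ frames outside the reserve and writing the stray file through a small buffer. Divide the operations for each batch into $p$ segments of $\lambda$ consecutive operations. Before each operation, at most $(\lambda-1)D$ regular blocks of the current segment are in memory, so there is room for what it reads.

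At the end of the $i$th segment, sort its regular items in place and append them to output run $i$. They fill at most $\lambda D$ whole blocks, so this takes at most $\lambda$ I/Os. Each output run is sorted, since by (a) it receives from batch $j$ one sorted piece that lies in $[z_j,z_{j+1})$. At the end, sort the stray file and store its items as output run $p+1$.

The scheduled reads and the writes of regular items take at most $R+2b\tau$ I/Os. By (b) there are $X=O(b\tau D/L^2)$ strays, and writing, sorting and storing them takes $O(LX/D+1)=O(b\tau/L)$ I/Os. The current lengths of the $p$ output runs are kept in a file that is scanned once per batch through small buffers, which takes $O(Lp/(DB)+1)=O(\tau/L)$ I/Os per batch. Computing and reading the schedule and writing the new descriptors takes $O(Lx/(DB)+1)$ I/Os. The claim follows from $b\tau\le x/D+\tau$ and $B\ge L^4$.
\end{proof}

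The last pass must produce a single file. One way is to copy the $R$ remaining runs, one after the other, to a file labeled by run numbers and to apply Lemma~\ref{lem:tool}. This \emph{plain merge} takes $O(n/D+R)$ I/Os. If $m/D$ is large, we do better by reading the strays ahead of time.

\begin{lemma}\label{lem:last}
Let $g$ be an integer with $8\le g\le L$ and $g^5\le m/D$, and let $\tau=\floor{m/(gD)}$ and $Q=\tau D$. Suppose that all $n$ blocks form a group of $R$ runs whose layouts are $(Q,\Delta)$-balanced, where $R+\Delta=O(Q/g^2)$. Then the runs can be merged into a file with $(2+O(1/g))n/D+R$ I/Os.
\end{lemma}

\begin{proof}
Since $n>m\ge gQ$, we have $b\ge g$ and $b\tau\le(1+1/g)n/D$. Execute the schedule of Lemma~\ref{lem:plan} with $h=\ceil{b/g}\le2b/g$, and divide the batches into at most $g$ \emph{stages} of $h$ consecutive batches (the last may be shorter).

When the stage that starts with batch $j$ is about to begin, sort a copy of the stray file. By (c), the copy contains every item of a stray that is smaller than $z_{j+h}$, because such an item lies in a block whose leader is smaller than $z_{j+h}$. Scan the copy during the stage, skipping the items below $z_j$. For each batch $j'$ of the stage, read its regular blocks as scheduled, sort their items, merge them with the items of the copy in $[z_{j'},z_{j'+1})$, and append the result to the output. By (a), this yields exactly the items in $[z_{j'},z_{j'+1})$, in sorted order.

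We need $Q\le m/8$ frames for the regular blocks and $\floor{m/2}$ frames for Lemma~\ref{lem:tool}. We also need four buffers of $D$ frames, for incoming blocks, the stray file, its copy and the output. Together with the reserve, this is less than $m$ frames.

The schedule has $R+(h+b)\tau\le R+(1+O(1/g))n/D$ operations, and the output takes $\ceil{n/D}$ I/Os. By (b) there are $X=O(n/g^2)$ strays, so all work on the stray file and its copies takes $O(g(X/D+1))$ I/Os. Computing and reading the schedule and the $z_j$ takes $O(Ln/(DB)+1)$ I/Os. The last two amounts are $O(n/(gD))$, since $n/D>g^5$.
\end{proof}

\subsection{Balanced Layouts}

We need balanced families that can be computed and stored in the reserve. Any $D$ consecutive elements of an interval $I_i$ contribute exactly $|A|$ to the sum in~\eqref{eq:bal}. It therefore suffices to consider intervals of size less than $D$ and, if their total size is $q\le Q$, to bound the sum by $q|A|/D+\Delta$.

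The first construction uses Nisan's generator~\cite{Nis} in the following form. There is a constant $\gamma>0$ such that for all $S$ and all $r\le2^{\gamma S}$, a seed of $O(S\log(2r))$ bits can be expanded into $r$ strings of $S$ bits with two properties. Each string is computable in space linear in the length of the seed. And if an automaton with at most $2^{\gamma S}$ states reads the strings one at a time, its acceptance probability for a uniformly random seed is within $2^{-\gamma S}$ of that for independent uniformly random strings.

\begin{lemma}\label{lem:search}
For $r\le m$ and $Q\le m^2$, a $(Q,\sqrt{Q(D+2rL)})$-balanced family of $r$ layouts can be computed, stored and evaluated deterministically in $O(mL^2)$ bits of internal memory.
\end{lemma}

\begin{proof}
Let $u=D+2rL$. A \emph{test} consists of a set $A$ and $r$ intervals of size less than $D$ and total size $q\le Q$, with starting points taken modulo $D$. There are at most $2^DD^{2r}\le2^u$ tests. A family \emph{fails} a test if the sum in~\eqref{eq:bal} exceeds $q|A|/D+\sqrt{Qu}$.

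For independent uniformly random layouts, the sum has mean $q|A|/D$, and its terms are independent hypergeometric variables. By Hoeffding's comparison of sampling with and without replacement~\cite[Theorem~4]{Hoe}, its moment generating function is at most that of a binomial variable with $q$ trials and the same mean. Hoeffding's tail bound therefore applies, and a fixed test is failed with probability at most $e^{-2u}$.

Let a string of $S$ bits, read as an integer $v$, denote the permutation with number $v\bmod D!$ in lexicographic order. Then $r$ independent uniformly random strings yield a family within statistical distance $rD!/2^S$ of uniform. A fixed test can be decided by an automaton with $(r+1)(Q+1)$ states that keeps the current index and the partial sum. We can choose $S=O(mL)$ so that $(r+1)(Q+1)\le2^{\gamma S}$ and $rD!/2^S+2^{-\gamma S}\le2^{-u-1}$. The family obtained from a random seed then fails some test with probability at most
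\[
2^u(e^{-2u}+2^{-u-1})<1.
\]
Hence some seed passes all tests. Seeds have $O(mL^2)$ bits and tests have $O(mL)$ bits, so the first such seed can be found by enumeration in the stated space.
\end{proof}

The second construction is explicit, but requires larger batches. It uses the strong extractors of Guruswami, Umans and Vadhan~\cite{GUV} (see also~\cite[Theorem~3.4]{Li}), which extract half of the min-entropy of a $\nu$-bit source with error $\epsilon$ and a seed of $O(\log(\nu/\epsilon))$ bits. For $\nu=6L$ and $\epsilon=L^{-2}$ we obtain an integer $w=w(m)=L^{O(1)}$ and a function
\[
E:\{0,\ldots,2^{6L}-1\}\times\{0,\ldots,w-1\}\to\{0,\ldots,2^{2L}-1\},
\]
computable in time $L^{O(1)}$, with the following property. If $U$ is uniform on a set of at least $2^{4L}$ first arguments and $Y$ is independent of $U$ and uniform on $\{0,\ldots,w-1\}$, then $(Y,E(U,Y))$ is within statistical distance $L^{-2}$ of uniform.

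\begin{lemma}\label{lem:explicit}
Suppose that $D=Kw$ for an integer $K$ and that $r\le2^{6L}$. For every $Q$, the layouts
\[
\pi_i(jw+y)=\bigl((j+E(i,y))\bmod K\bigr)w+y\qquad(0\le j<K,\ 0\le y<w),
\]
for $0\le i<r$, form a $(Q,\,2Q/L^2+2rw+16m^5)$-balanced family.
\end{lemma}

\begin{proof}
Each $\pi_i$ is a permutation, since for fixed $y$ it shifts $j$ cyclically. Call $\{jw,\ldots,jw+w-1\}$ \emph{window} $j$. Fix $A$, and call a pair $(i,j)$ \emph{bad} if $\pi_i$ maps more than $(|A|/D+2L^{-2})w$ elements of window $j$ into $A$.

Suppose that, for some $j$, at least $2^{4L}$ pairs $(i,j)$ are bad, and let $U$ be uniform on their first components. Then $\pi_U(jw+Y)$ lies in $A$ with probability greater than $|A|/D+2L^{-2}$. But it is within statistical distance $L^{-2}+K2^{-2L}\le2L^{-2}$ of a uniformly random disk, a contradiction. So the windows of all bad pairs have at most $K2^{4L}w\le16m^5$ elements in total.

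Modulo $D$, an interval of size less than $D$ consists of distinct whole windows and at most $2w$ further elements. The whole windows of pairs that are not bad contribute at most $q|A|/D+2q/L^2$ to the sum in~\eqref{eq:bal}. Those of bad pairs contribute at most $16m^5$, and the further elements at most $2rw$.
\end{proof}

\subsection{Putting the Passes Together}

\begin{lemma}\label{lem:special}
Assume~\eqref{eq:special} and that $m$ is sufficiently large.
\begin{itemize}
\item[(a)] With $\rho=\floor{m/L^6}$, we can sort with
\[
(2n/D)\bigl((1+O(1/L))\ceil{\log_\rho n}+O((D/m)^{1/5})\bigr)\text{ I/Os.}
\]
\item[(b)] If $w\mid D$ and $\rho=\floor{m/(wL^2)}$, we can sort with
\[
(2n/D)\bigl((1+O(1/L))\log_\rho n+O(1)\bigr)\text{ I/Os}
\]
and polynomial internal computation.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p=L^4$ for (a) and $p=m^5$ for (b). In both cases let $r=2\rho(p+1)\le4\rho p$, $\tau=p\lambda$ and $Q=\tau D$, so that $pm/3\le Q\le pm$.

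The first pass sorts $\lambda D$ blocks at a time and creates $R_0=\ceil{n/(\lambda D)}\le2n/(\lambda D)\le6n/m$ runs, with descriptors, using $(2+O(1/L))n/D+O(R_0)$ I/Os. A \emph{thinning pass} divides the current $R$ runs into groups of $r$ consecutive runs (the last group may be smaller) and applies Lemma~\ref{lem:thin} to each. It leaves
\[
R'=(p+1)\ceil{R/r}
\]
runs, empty ones included. These numbers do not depend on the data, so every run can be written with the layout that its next pass requires. Since $p+1$ divides $r$, all runs made from one group join the same new group.

A thinning pass will be executed only if $pL\le R\le R_0$. Then
\[
\tau\ceil{R/r}\le\lambda R\left(\frac1{2\rho}+\frac1L\right)=O\left(\frac n{DL}\right),
\]
so the pass takes $(2+O(1/L))n/D+O(R)$ I/Os, provided that the layouts meet the hypothesis of Lemma~\ref{lem:thin}. We will also have $R'\le R/2$. The terms $O(R)$ of all passes therefore sum to $O(n/m)=O((n/D)(D/m))$.

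(a) Use the layouts of Lemma~\ref{lem:search}. Since $r\le4m/L^2$, we have $D+2rL=O(m)=O(Q/L^4)$, and so $r+\Delta=O(Q/L^2)$, as required. Execute thinning passes as long as $R>\rho$. For large $m$ we have $\rho\ge pL$ and $R'\le R/(2\rho)+\rho/4$. Hence $R'\le R/2$, and for $j\ge2$, $R\le\rho^j$ implies $R'\le\rho^{j-1}$. Let $k=\ceil{\log_\rho n}\ge2$. Because $R_0\le n/\rho\le\rho^{k-1}$, there are at most $k-2$ thinning passes.

For the last pass let $g=\min\{L,\floor{(m/D)^{1/5}}\}$. If $g<8$, then $m/D=O(1)$, and the cost of a plain merge is covered by the term $O((D/m)^{1/5})$. Otherwise let $Q^*=D\floor{m/(gD)}$, so that $Q^*\ge g^4D$ and $Q^*\ge m/(2g)$. Store the last runs with a second family from Lemma~\ref{lem:search}, consisting of $\rho$ layouts that are $(Q^*,\Delta^*)$-balanced. Here
\[
\left(\frac{\Delta^*}{Q^*}\right)^2=\frac{D+2\rho L}{Q^*}\le\frac1{g^4}+\frac{4g}{L^5}\le\frac5{g^4}
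\]
and $\rho\le2gQ^*/L^6=O(Q^*/g^2)$. Thus Lemma~\ref{lem:last} applies. Since $1/g=O(1/L+(D/m)^{1/5})$, adding up the at most $k$ passes gives the bound.

(b) Use the layouts of Lemma~\ref{lem:explicit}. We have $r\le4m^6/(wL^2)\le2^{6L}$ and $Q\ge m^6/3$, so again $r+\Delta=O(Q/L^2)$. Execute thinning passes as long as $R>r$, and note that $r\ge pL$. Then $R'\le2(p+1)R/r=R/\rho$, so there are at most $\log_\rho n$ thinning passes. Finish with a plain merge. All internal computation is polynomial in $N$.
\end{proof}

\subsection{The General Case}\label{sec:general}

It remains to remove the assumptions~\eqref{eq:special}.

\begin{theorem}\label{thm:main}
Let $M$, $B$, $D$ and $N$ be positive integers with $B\mid M$, $M\ge2B$, $D\le M/B$ and $N>M$. Let $n=\ceil{N/B}$, $m=M/B$ and $L=\ceil{\log_2m}$. In the PDM, $N$ items can be sorted deterministically
\begin{itemize}
\item[(a)] with
\[
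\frac{2n}{D}\left(\left(1+O\left(\frac1L\right)\right)\ceil{\log_\rho n}+O\left(\left(\frac Dm\right)^{1/5}\right)\right)
\]
I/Os, where $\rho=\max\{2,\floor{m/L^{11}}\}$;
\item[(b)] with
\[
\frac{\Sort}{D}\left(1+O\left(\frac1{\log_m n}+\frac{\ln(L+1)}{L}\right)\right)
\]
I/Os and internal computation polynomial in $N$.
\end{itemize}
The implied constants are absolute.
\end{theorem}

\begin{proof}
If $m$, and hence $D$, is bounded by a constant, sequential mergesort satisfies both bounds. So let $m$ be large. Note that for every fan-in $\sigma\ge m/L^{O(1)}$,
\begin{equation}\label{eq:logs}
\ceil{\log_\sigma n}\le\bigl(1+O(\ln L/L)\bigr)\log_m n+1.
\end{equation}
Put $s=L^4$, $m'=\floor{m/s}$ and $L'=\ceil{\log_2m'}$, so that $L'\le L$ and $L'=\Omega(L)$. Let $v=1$ for (a) and $v=w(m')$ for (b).

Suppose first that $D<svL$. Operate all disks in lock-step, form runs of $D\floor{m/D}$ blocks, and merge them with fan-in $\sigma=\floor{m/D}-1\ge m/L^{O(1)}$. There are at most $\ceil{\log_\sigma n}$ passes, each of $2\ceil{n/D}=(2+O(1/L))n/D$ I/Os. For (a) we have $\sigma\ge\rho$, and for (b) we apply~\eqref{eq:logs}.

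Now suppose that $D\ge svL$. Let $D'$ be the largest multiple of $v$ that is at most $\min\{D/s,\,m'-m'/L'\}$. Since $m'>D/s-1$,
\[
D'\ge(D/s-1)(1-1/L')-v=(D/s)(1-O(1/L)).
\]
By operating sets of $s$ disks in lock-step, we simulate without slowdown a machine with $D'$ disks, block size $B'=sB$ and $m'$ frames of internal memory. This machine satisfies~\eqref{eq:special}.

The input, padded with dummy items that are dropped on output, has $n'=\ceil{n/s}>m'$ simulated blocks, and $n'/D'=(1+O(1/L))n/D$. The algorithm reads its input and writes its output sequentially (after a plain merge, we add one copying pass). Any $D'$ consecutive simulated blocks comprise at most $D$ consecutive real blocks, so both files can stay in the striped format of the real machine.

Apply Lemma~\ref{lem:special} to the simulated machine. Part (a) follows because $\floor{m'/L'^6}\ge\rho$, $n'\le n$ and $D'/m'\le2D/m$. In part (b) the fan-in is at least $m/L^{O(1)}$, and the claim follows from~\eqref{eq:logs} and $\Sort\ge2n\log_m n$.
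\end{proof}

\begin{remark}
Even with more than $m$ disks, an I/O moves at most $m$ blocks, so the lower bound holds with $D$ replaced by $m$. Theorem~\ref{thm:main} covers $D=m$. Wherever the lower bound is tight, disks beyond the $m$th therefore cannot improve the leading term for sorting indivisible items.
\end{remark}

\section{Conclusion}

The constant factor of deterministic sorting in the PDM is~1 for all $D\le m$. Neither the restriction to one block per disk nor the absence of randomness affects the leading term. The result is asymptotic. The polylogarithmic losses in the fan-in are large for realistic memories, and Guidesort remains the simpler algorithm.

Some questions about lower-order terms are left open. Our relative error contains $\ln\ln m/\ln m$, whereas that of the lower bound contains $1/\ln m$. For $D=\Theta(m)$ we spend $O(n/D)$ additional I/Os, and we do not know how far this can be reduced. Finally, it would be desirable to obtain part (a) of Theorem~\ref{thm:main} with explicit layouts, and either part with $O(N\ln N)$ internal computation.

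\end{document}
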